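\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prob}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand\fii{\varphi}
\newcommand\lgc[1]{\mathbf{#1}}
\newcommand\IPC{\lgc{IPC}}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\lh[1]{\lvert#1\rvert}
\newcommand\sset{\subseteq}
\newcommand\bez{\smallsetminus}
\newcommand\nul{\varnothing}
\newcommand\up{\mathord\uparrow}
\newcommand\I{{\bullet}}
\newcommand\R{{\circ}}
\newcommand\KK{\mathcal K}
\newcommand\pw{\mathcal P}
\newcommand\Cf{\mathcal C_{\mathrm{fin}}}
\newcommand\Ci{\mathcal C_{\mathrm{inn}}}
\newcommand\At{\mathit{At}}
\newcommand\num[1]{\overline{#1}}
\DeclareMathOperator\tp{tp}
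\DeclareMathOperator\bd{bd}
\DeclareMathOperator\at{at}
\DeclareMathOperator\ov{ov}

\title{Rules with restricted parameters and the positive theories\\
of Heyting and modal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate unification and admissibility under restrictions that
prescribe for each variable which parameters may occur in its value. Our
main result is that for linearly ordered restrictions, both problems are
decidable in intuitionistic logic and in a class of transitive modal logics
that includes $\lgc{K4}$, $\lgc{S4}$, $\lgc{GL}$, and $\lgc{S4Grz}$.
Consequently, Heyting algebras, interior algebras, and Magari algebras have
decidable positive first-order theories, and decidable general unification
(with arbitrary free function symbols).

For intuitionistic logic, $\lgc{GL}$, and $\lgc{S4Grz}$, we also compute
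finite complete sets of unifiers, whereas in $\lgc{K4}$ and $\lgc{S4}$,
unification under linear restrictions is nullary.

Linearity cannot be dropped: with arbitrary restrictions, unification is
neither decidable nor finitary. The theory of Heyting algebras thus answers
both questions of Baader and Schulz in Problem~67 of the RTA list of open
problems.
\end{abstract}

\section{Introduction}\label{sec:intro}

A unifier of a formula is a substitution that makes it provable, and a rule
is admissible if all unifiers of its premises unify its conclusion. For
intuitionistic logic ($\IPC$) and the basic transitive modal logics, these
notions have a well-developed theory. Rybakov~\cite{ryb:bk} showed that
admissibility is decidable, even if formulas contain parameters, i.e., atoms
that substitutions must leave alone. Ghilardi~\cite{ghi99,ghi00} computed
finite complete sets of unifiers, and Je\v r\'abek~\cite{jer1,jer2} carried
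Ghilardi's method over to formulas with parameters, obtaining bases of
admissible rules and complexity bounds. Outside this range the picture is
different: unification is undecidable in $\lgc K$ with the universal
modality~\cite{wz}, and by a recent result of Pawlowski~\cite{paw}, in
$\lgc K$ itself.

Unification with parameters is the second of three standard levels of
equational unification~\cite{baa-sny}. The third one, \emph{general
unification}, allows free function symbols of any arity. It is the level
needed when an equational theory is built into a theorem prover, or combined
with another theory. Baader and Schulz~\cite{bs} proved that it is
equivalent to unification with \emph{linear constant restrictions}, where
variables and parameters are arranged in a sequence, and the value of a
variable may only contain the parameters that precede it. It is also
equivalent to the decision problem for the \emph{positive theory} of the
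variety, which consists of the valid sentences built from equations by
$\land$, $\lor$, $\forall$, and~$\exists$. Positive theories are known to be
decidable for Boolean algebras (see~\cite{baa98}) and, by a theorem of
Makanin~\cite{mak}, for free groups.

For Heyting and modal algebras, only the lowest quantifier prefixes appear
to have been treated. Unification with parameters corresponds to the
prefix~$\forall^*\exists^*$. The closest earlier work is that of Almeida and
Ghilardi~\cite{ag}, who deal with the prefix $\exists^*\forall^*$ in order
to decide admissibility of $\Pi_2$-rules (see also~\cite{bcgl}). They remove
the universal quantifiers by uniform interpolation~\cite{pitts}, which works
for $\IPC$, $\lgc{GL}$, and $\lgc{S4Grz}$, but is not available
in~$\lgc{S4}$~\cite{gz}. Nor does uniform interpolation remove existential
quantifiers. For instance, in $\lgc{GL}$ it eliminates $x$ from
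$\boxdot(\Diamond\top\to\Diamond x\land\Diamond\neg x)$ with the
result~$\top$, although the formula has no unifier. At the other end, the
full first-order theories of free Heyting and interior algebras are
undecidable~\cite{ryb85}.

In this paper we settle the problem for arbitrary prefixes. We prove that
admissibility under linear restrictions is decidable for $\IPC$, $\lgc{K4}$,
$\lgc{S4}$, $\lgc{GL}$, $\lgc{S4Grz}$, and several related logics, and that
linearity is necessary. Baader and Schulz asked in 1993~\cite{rta} whether
some equational theory has decidable unification with linear, but not with
arbitrary, constant restrictions, and likewise with ``finitary'' in place of
``decidable''. Our results show that Heyting algebras have both properties.

The paper is organized as follows. Section~\ref{sec:prelim} fixes the
notation and the class of logics. The technical core is
Section~\ref{sec:lab}. There we view a unifier as a definable labelling of
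finite models, and we define its projection, which forgets one block of
parameters. We prove that any labelling that imitates the projection can be
lifted to one that imitates the original labelling, at a cost that does not
depend on the complexity of the unifier. Iterating this in
Section~\ref{sec:dec}, we get a computable bound on the size of
counterexamples to admissibility. We study unification types in
Section~\ref{sec:type}, pass to intuitionistic logic in
Section~\ref{sec:ipc}, and draw the algebraic consequences in
Section~\ref{sec:pos}. Nonlinear restrictions are the subject of
Section~\ref{sec:nonlin}.

Several ingredients have a history. Our projections are a modal counterpart
of the subset construction for games with hierarchical
information~\cite{pr79,pr90}, where incomparable information also leads to
undecidability. Building a unifier in rounds that change a bounded rank
follows Ghilardi~\cite{ghi00} and Je\v r\'abek~\cite[\S3]{jer1}. The new
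difficulty is that after a projection, the constraints on a labelling concern
whole clusters, and are in general not expressible by a modal formula. The
coding of register machines in Section~\ref{sec:nonlin} is in the tradition
of \cite[Ch.~16]{cz} and~\cite{wz}.

\section{Preliminaries and notation}\label{sec:prelim}

We mostly use the terminology of~\cite{jer1}, and we refer to~\cite{cz} for
standard facts on modal and intuitionistic logic. \emph{Atoms} are divided
into \emph{variables} and \emph{parameters}, and substitutions fix all
parameters. If $Q$ is a finite set of atoms, a \emph{$Q$-formula} is one
whose atoms are in~$Q$. We write $\boxdot\fii$ for $\fii\land\Box\fii$. The
\emph{depth} of a formula is its modal depth. Given $Q$ and~$d$, we can
compute a finite list of all $Q$-formulas of depth at most~$d$ up to
equivalence in~$\lgc K$.

All frames are finite and transitive, and they may be empty. The
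accessibility relation is denoted by~$<$, and its reflexive closure by~$\le$.
We put $X\up=\{v:\exists u\in X\,u<v\}$ and $u\up=\{u\}\up$, and $F_u$
denotes the submodel $\{v\in F:u\le v\}$. A cluster~$C$ is \emph{proper} if
$\lh C>1$. It is \emph{final} if $C\up\sset C$, and \emph{inner} otherwise.
Its \emph{reflexivity} is $\I$ if it is an irreflexive point, and $\R$
otherwise. If $F$ is a model and $C$ a cluster equipped with a valuation,
$F^C$ is the model obtained by attaching $C$ as a root cluster below all
of~$F$.

\begin{Def}\label{def:fb}
A consistent logic $L\supseteq\lgc{K4}$ is \emph{freely branching} if it has
the finite model property, and there are sets $\Cf$, $\Ci$ of isomorphism
types of finite clusters such that
\begin{enumerate}
\item a finite frame is an $L$-frame iff its final clusters are in~$\Cf$ and
its inner clusters are in~$\Ci$,
\item each of $\Cf$, $\Ci$ contains either all finite reflexive clusters, or
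no proper cluster.
\end{enumerate}
\end{Def}

Examples include $\lgc{K4}$, $\lgc{D4}$, $\lgc{S4}$, $\lgc{GL}$,
$\lgc{K4Grz}$, $\lgc{S4Grz}$, $\lgc{K4.1}$, $\lgc{S4.1}$, and~$\lgc{S5}$.
Freely branching logics are cluster-extensible in the sense of~\cite{jer1},
and therefore decidable \cite[\S4.3]{jer1}. Unless stated otherwise, $L$ is a
fixed freely branching logic, and a \emph{$Q$-model} is a finite $L$-frame
with a valuation of~$Q$.

A finite set of formulas is \emph{closed} if it contains all subformulas of
its members. For closed~$\Theta$, the \emph{$\Theta$-type} of a point~$w$ is
$\{\theta\in\Theta:w\vDash\theta\}$, and we put
\[\bd_\Theta(F)=\{\theta:\Box\theta\in\Theta,\ F\vDash\theta\}.\]
A point $v\in F$ is \emph{$\Theta$-stable in~$F$} if for all
$\Box\theta\in\Theta$, we have $v\vDash\Box\theta$ iff
$\theta\in\bd_\Theta(F)$. For example, points of a reflexive root cluster
are stable.

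\begin{Lem}\label{lem:basic}
Let $\Theta$ be a closed set of $Q$-formulas.
\begin{enumerate}
\item Assume that $\bd_\Theta(F)=\bd_\Theta(G)$, and that clusters $C$, $D$
have the same reflexivity and realize the same $Q$-valuations. Then points
$c\in C\sset F^C$ and $d\in D\sset G^D$ with the same $Q$-valuation have the
same $\Theta$-type, and $\bd_\Theta(F^C)=\bd_\Theta(G^D)$.
\item If each $c\in C$ has the same $Q$-valuation as some point~$v_c$ that is
$\Theta$-stable in~$F$, then $c$ has in~$F^C$ the same $\Theta$-type
as~$v_c$.
\end{enumerate}
\end{Lem}
\begin{proof}
A point of~$C$ satisfies $\Box\theta\in\Theta$ iff $\theta\in\bd_\Theta(F)$
and, in case $C$ is reflexive, $\theta$ holds throughout~$C$. Both parts
follow by induction on formulas. In~(ii), note that $\theta\in\bd_\Theta(F)$
makes $\theta$ true in every~$v_c$, hence throughout~$C$ by the induction
hypothesis.
\end{proof}

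\subsection{Parameter restrictions}\label{sec:restr}

In this subsection, $L$ may also be $\IPC$. Consider a formula, or a rule
$\Gamma/\Delta$ with $\Gamma,\Delta$ finite, in a finite set~$V$ of variables
and a finite set~$P$ of parameters.

\begin{Def}\label{def:restr}
A \emph{restriction} assigns a set $P(x)\sset P$ to every $x\in V$. A
\emph{restricted unifier} of~$\Gamma$ is a substitution~$\sigma$ such that
$\vdash_L\sigma(\fii)$ for all $\fii\in\Gamma$, and all parameters in
$\sigma(x)$ are from~$P(x)$. (Variables in $\sigma(x)$ are not constrained.)
A \emph{counterexample} to $\Gamma/\Delta$ is a restricted unifier of~$\Gamma$
that unifies no member of~$\Delta$. The rule is \emph{admissible under the
restriction} if it has no counterexample.

A substitution $\sigma$ is an \emph{instance} of~$\sigma'$ if there is a
substitution~$\upsilon$ such that
$\vdash_L\sigma(x)\leftrightarrow\upsilon(\sigma'(x))$ for all $x\in V$. A
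set of restricted unifiers is \emph{complete} if every restricted unifier is
an instance of one of its members.

A restriction is \emph{linear} if the sets $P(x)$ form a chain. In that case
we split the atoms into possibly empty blocks
\begin{equation}\label{eq:blocks}
V_0,\ P_1,\ V_1,\ \dots,\ P_n,\ V_n\qquad(n\ge1)
\end{equation}
so that $P(x)=P_{\le i}:=P_1\cup\dots\cup P_i$ for $x\in V_i$.
\end{Def}

These are the constant restrictions and linear constant restrictions
of~\cite{bs}. Notice that $\Gamma$ has a restricted unifier iff
$\Gamma/\nul$ is not admissible.

\begin{Exm}\label{exm:pi2}
If $n=1$ and $V_0=\nul$, we obtain ordinary admissibility with parameters. If
$n=1$, $V_1=\nul$, and the conclusion is a single parameter-free formula, we
obtain admissibility of $\Pi_2$-rules as characterized in~\cite[\S2]{ag}. A
typical $\Pi_2$-rule is Gabbay's irreflexivity rule: infer $x$ from
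$(\Box p\to p)\lor x$, provided $p$ does not occur in~$x$.
\end{Exm}

Let $\mathrm{Fr}_L$ be the free $L$-algebra on countably many generators,
identified with the algebra of parameter-free formulas modulo equivalence. A
conjunction of equations can be written as one equation $\fii=1$, hence every
positive formula can be brought to the form
\[\Phi(\vec x)=\exists V'\,\forall P_1\,\exists V_1\dots\forall P_n\,
\exists V_n\,\bigvee_j(\fii_j=1).\]
We associate with it the restriction~\eqref{eq:blocks}, where $V_0$ consists
of $\vec x$ and~$V'$. The next lemma is essentially from~\cite{bs}.

\begin{Lem}\label{lem:pos}
The tuples satisfying $\Phi$ in~$\mathrm{Fr}_L$ are exactly the tuples
$\sigma(\vec x)$, where $\sigma$ is a restricted unifier of some~$\fii_j$. A
positive sentence holds in $\mathrm{Fr}_L$ iff it holds in all $L$-algebras.
\end{Lem}
\begin{proof}
Once the variables in its values are assigned, a restricted unifier provides
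Skolem functions for~$\Phi$ in any $L$-algebra. Conversely, if $\Phi(\vec a)$
holds in~$\mathrm{Fr}_L$, instantiate each block~$P_i$ in turn by generators
that occur neither in~$\vec a$ nor in the earlier choices. After renaming
these generators to~$P_i$, the witnesses form a restricted unifier of
some~$\fii_j$.
\end{proof}

\section{Definable labellings}\label{sec:lab}

We want to replace a given unifier with one of bounded size. We will do it
by retaining only a bounded amount of information on the behaviour of the
unifier in clusters.

\begin{Def}\label{def:lab}
A \emph{$Q$-labelling} $t$ with values in a finite set~$\Lambda$ assigns a
label $t(w)\in\Lambda$ to each point of each $Q$-model, in such a way that
every condition $t(w)=\lambda$ is defined by a $Q$-formula. A \emph{partial}
$Q$-labelling is defined likewise, except that only an upward closed set of
points, its \emph{domain}, is labelled in each model. The \emph{depth} of~$t$
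is the least possible bound on the depths of the defining formulas. A closed
set $\Theta$ \emph{supports}~$t$ if $t(w)$ depends only on the $\Theta$-type
of~$w$. We write $t(X)=\{t(w):w\in X\}$.

The \emph{$t$-pattern} of a cluster~$C$ of reflexivity~$*$ is
$\p{*,t(C),t(C\up\bez C)}$. The \emph{multiplicity} $m_t(C,\lambda)$ is the
number of distinct $Q$-valuations of points of~$C$ labelled~$\lambda$.

Let $t'$ be a partial $Q'$-labelling with values in~$\Lambda$, and $k\ge1$.
We write $t'\preceq_kt$ if for every cluster~$C$ in the domain of~$t'$, there
is a cluster~$D$ in some $Q$-model such that the $t$-pattern of~$D$ is the
$t'$-pattern of~$C$, and
\[m_{t'}(C,\lambda)\ge\min\{m_t(D,\lambda),k\}\qquad(\lambda\in\Lambda).\]
\end{Def}

\begin{Lem}\label{lem:repeat}
Let $\p{\R,R,S}$ be the $t$-pattern of a cluster, and $\nul\ne R'\sset R$.
Assume that $\Ci$ contains a cluster of reflexivity~$*$ with at least
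$\lh{R'}$ points. Then some cluster has $t$-pattern $\p{*,R',R\cup S}$ and
all multiplicities at most~$1$.
\end{Lem}
\begin{proof}
Let $G$ be the model generated by the given cluster~$D$. Attach to~$G$ a
cluster of reflexivity~$*$ with one point for each $\lambda\in R'$, copying
the valuation of a point of~$D$ labelled~$\lambda$, and apply
Lemma~\ref{lem:basic}~(ii).
\end{proof}

For the rest of this section, we fix the following data: disjoint finite sets
of atoms $Q$ and~$P$, a $(Q\cup P)$-labelling $t$ with values in~$\Lambda$, a
closed set~$\Sigma$ of $Q$-formulas, and functions $\nu$ and~$\alpha$
on~$\Lambda$ such that
\begin{itemize}
\item $\nu(t(w))$ is the $P$-valuation of~$w$,
\item $\alpha(t(w))$ depends only on the $\Sigma$-type of~$w$.
\end{itemize}
In the application, $\alpha$ will extract the truth values of those atoms
that are not allowed to depend on~$P$.

\begin{Def}\label{def:proj}
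For a $Q$-model~$H$, let
\[K(H)=\{t(G):\text{$G$ is a $(Q\cup P)$-model and }
\bd_\Sigma(G)=\bd_\Sigma(H)\}\sset\pw(\Lambda).\]
The \emph{projection} of~$t$ is the $Q$-labelling
\[s(w)=\bigl\langle\alpha(t(w)),\{K(H_u):u\ge w\}\bigr\rangle\qquad(w\in H),\]
where $t(w)$ is computed under any valuation of~$P$. It is definable, as
$K(H_u)$ is determined by the $\Sigma$-type of~$u$.

A set $A\sset\Lambda$ \emph{fits} a family $\KK\sset\pw(\pw(\Lambda))$ if
\begin{itemize}
\item[(F1)] every $K\in\KK$ has a member included in~$A$, and
\item[(F2)] $A$ is a union of members of~$\bigcup\KK$.
\end{itemize}
Let $Q'$ be disjoint from~$P$, and let $s'$ be a $Q'$-labelling whose values
are among those of~$s$. A partial $(Q'\cup P)$-labelling~$t'$ \emph{lies
over}~$s'$ if for every point $w\in F$ of its domain, writing
$s'(w)=\p{a,\KK}$,
\begin{equation}\label{eq:over}
\text{$\nu(t'(w))$ is the $P$-valuation of $w$,}\qquad
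\alpha(t'(w))=a,\qquad\text{$t'(F_w)$ fits $\KK$.}
\end{equation}
\end{Def}

Since $t(F_u)\in K(F_u)$ for every~$u$, the labelling $t$ lies over~$s$.
Observe also that the number of values of~$s$ is bounded in terms
of~$\lh\Lambda$ alone. The following theorem is the main result of this
section.

\begin{Thm}\label{thm:lift}
Let $k\ge1$ and $k'=k\lh\Lambda2^{\lh P}$. Let $s'\preceq_{k'}s$ be a
$Q'$-labelling. Then every partial $(Q'\cup P)$-labelling $t'\preceq_kt$
lying over~$s'$ extends to a total labelling with the same two properties.
The depth of the extension is bounded by a computable function of
$\lh{Q'\cup P}$, $\lh\Lambda$, and the depths of $s'$ and~$t'$.
\end{Thm}

What matters is that the bound does not involve $Q$, $\Sigma$, or the depth
of~$t$.

Until the end of the proof, we fix $k$ and~$s'$, and we call a partial
labelling \emph{good} if it has the two properties in the theorem. We also
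fix a closed set $\Theta\supseteq Q'\cup P$ of $(Q'\cup P)$-formulas
supporting~$s'$, whose size and depth are computably bounded in terms of
$\lh{Q'\cup P}$ and the depth of~$s'$. By a \emph{type} we mean the
$\Theta$-type $\tp(w)$ of a point in a $(Q'\cup P)$-model. A type~$\tau$
determines a valuation and a label~$s'(\tau)$. Within a cluster, the
valuation of a point conversely determines its type, as well as its label
under any labelling.

\begin{Def}\label{def:req}
A \emph{request} is a triple $\p{S,*,E}$, where $S\sset\Lambda$,
$*\in\{\I,\R\}$, and $E$ is a nonempty set of types. It is \emph{inner} if
$\Ci$ contains a cluster of reflexivity~$*$ with $\lh E$ points. A
\emph{reply} to the request is a function $r\colon E\to\Lambda$ such that
\begin{itemize}
\item[(R1)] if $\tau\in E$ and $s'(\tau)=\p{a,\KK}$, then $\nu(r(\tau))$ is
the $P$-valuation of~$\tau$, $\alpha(r(\tau))=a$, and $S\cup r(E)$
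fits~$\KK$;
\item[(R2)] some cluster~$D$ has $t$-pattern $\p{*,r(E),S}$, and
$\lh{r^{-1}(\lambda)}\ge\min\{m_t(D,\lambda),k\}$ for all~$\lambda$.
\end{itemize}
A function $r\colon E\to S$ is \emph{steady for~$S$} if it restricts to a
reply to every inner request $\p{S,*,E'}$ with $E'\sset E$.
\end{Def}

Thus, a partial labelling $t'$ is good iff on each cluster~$C$ of its domain,
it is given by a reply to the \emph{request of~$C$}, namely
$\p{t'(C\up\bez C),*,\tp(C)}$, where $*$ is the reflexivity of~$C$.
Lemma~\ref{lem:repeat} immediately gives:

\begin{Lem}\label{lem:reflsteady}
Any reply $r$ to $\p{S,\R,E}$ is steady for $S\cup r(E)$.\qed
\end{Lem}

In the next three lemmas, $F$ is a $(Q'\cup P)$-model all of whose points are
in the domain of a good partial labelling~$t'$, and $S=t'(F)$. We will find
replies by evaluating~$t$ in a model that stands in for~$F$. A \emph{proxy}
is a pair $\p{H,G}$ of a $Q$-model and a $(Q\cup P)$-model such that
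\[s(H)=s'(F),\qquad t(G)=S,\qquad\bd_\Sigma(G)=\bd_\Sigma(H).\]
In particular, $F$, $H$, and~$G$ are either all empty or all nonempty.

\begin{Lem}\label{lem:proxy}
Let $H$ be a $Q$-model such that $s(H)=s'(F)$.
\begin{enumerate}
\item There exists $G$ such that $\p{H,G}$ is a proxy.
\item Let $\p{H,G}$ be a proxy, $H^B$ a $Q$-model, and $G^D$ a
$(Q\cup P)$-model, where $B$ and~$D$ have the same reflexivity and realize
the same $Q$-valuations. If $b\in B$ and $d\in D$ have the same
$Q$-valuation, and $s(b)=\p{a,\KK}$, then $\alpha(t(d))=a$, and $t(G^D)$
fits~$\KK$.
\end{enumerate}
\end{Lem}
\begin{proof}
The family $\KK_H=\{K(H_u):u\in H\}$ is the union of the second components of
the labels in $s(H)=s'(F)$. Since $S=\bigcup_{v\in F}t'(F_v)$, it follows
from~\eqref{eq:over} that $S$ fits~$\KK_H$.

(i): For each $u\in H$ and each $A\in K(H_u)$ such that $A\sset S$, choose a
model $G_{u,A}$ with $t(G_{u,A})=A$ and
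$\bd_\Sigma(G_{u,A})=\bd_\Sigma(H_u)$. Let $G$ be their disjoint union. We
have $t(G)=S$ by~(F2). By~(F1), every $u$ contributes at least one model,
hence $\bd_\Sigma(G)=\bigcap_u\bd_\Sigma(H_u)=\bd_\Sigma(H)$.

(ii): By Lemma~\ref{lem:basic}~(i), $b$ and~$d$ have the same $\Sigma$-type,
which gives $\alpha(t(d))=a$. The same lemma gives $t(G^D)\in K(H^B)$. As
$\KK=\{K(H^B)\}\cup\KK_H$, this yields (F2), and (F1) for~$K(H^B)$. For
members of~$\KK_H$, (F1) holds because $S\sset t(G^D)$.
\end{proof}

\begin{Lem}\label{lem:reply}
If $F^C$ is a $(Q'\cup P)$-model, the request $\p{S,*,E}$ of~$C$ has a reply.
\end{Lem}
\begin{proof}
Let $B$ be a cluster witnessing $s'\preceq_{k'}s$ for~$C$, and let $H^B$ be
the model it generates. Then $s(H)=s'(F)$, so there is a proxy $\p{H,G}$. We
identify elements of~$E$ with pairs $\p{x,e}$ of a $Q'$-valuation and a
$P$-valuation. For $\ell\in s'(C)=s(B)$, let $X_\ell$ be the set of
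$Q'$-valuations labelled~$\ell$ in~$C$, let $Y_\ell$ be the set of
$Q$-valuations labelled~$\ell$ in~$B$, and put
$E_\ell=\{\p{x,e}\in E:x\in X_\ell\}$. We define a set $D_\ell$ of
$(Q\cup P)$-valuations and a partial function $f\colon E_\ell\to D_\ell$ as
follows.
\begin{itemize}
\item If $\lh{X_\ell}\ge\lh{Y_\ell}$, we take a surjection
$g\colon X_\ell\to Y_\ell$, and put $f(x,e)=\p{g(x),e}$ and
$D_\ell=f(E_\ell)$.
\item Otherwise $\lh{X_\ell}\ge k'$, and we call $\ell$ \emph{large}. There
is~$e_\ell$ such that $M_\ell=\{\p{x,e}\in E_\ell:e=e_\ell\}$ has at least
$k\lh\Lambda$ elements. We fix $y\in Y_\ell$, put $f(x,e)=\p{y,e}$ on
$E_\ell\bez M_\ell$, and let
$D_\ell=f(E_\ell\bez M_\ell)\cup(Y_\ell\times\{e_\ell\})$.
\end{itemize}
Let $D$ be the cluster of reflexivity~$*$ with one point for each valuation
in~$\bigcup_\ell D_\ell$. It realizes the same $Q$-valuations as~$B$. If $B$
and~$C$ are singletons, so is~$D$. Otherwise one of them is proper, and $L$
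allows all reflexive clusters in this position by Definition~\ref{def:fb}.
In either case, $G^D$ is based on an $L$-frame.

Evaluating $t$ in~$G^D$, put $r(\tau)=t(f(\tau))$ wherever $f$ is defined.
For large~$\ell$, let $r$ map $M_\ell$ onto $t(Y_\ell\times\{e_\ell\})$ so
that each value is taken at least $k$ times. Then $r(E)=t(D)$. Each
$r(\tau)$ is the label of a point of~$D$ that has the $P$-valuation of~$\tau$
and a $Q$-valuation from~$Y_{s'(\tau)}$, hence (R1) follows from
Lemma~\ref{lem:proxy}~(ii). As for~(R2), a label that occurs in
$Y_\ell\times\{e_\ell\}$ for some large~$\ell$ has at least $k$ preimages.
For any other label~$\lambda$, $f$ maps $r^{-1}(\lambda)$ onto the points
of~$D$ labelled~$\lambda$.
\end{proof}

Lemma~\ref{lem:reply} suffices to label any given model, one cluster at a
time. However, a formula of bounded depth cannot tell a long chain from a
cluster, so we also need one reply that serves many requests at once. We will
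obtain it for the requests that leave us no chance to introduce a new label.

Let $E^\circ$ be the set of types of the $\Theta$-stable points of~$F$. An
inner request $\p{S,*,E}$ with $E\sset E^\circ$ is \emph{idle} if all its
replies take values in~$S$. Let $E^*$ be the union of the sets~$E$ over all
idle requests. Since $\bd_\Theta(F)$ is determined by $T=\tp(F)$, the sets
$E^\circ$ and~$E^*$ depend only on~$\p{T,S}$.

\begin{Lem}\label{lem:steady}
There is a function $r^*\colon E^*\to S$ that is steady for~$S$.
\end{Lem}
\begin{proof}
We may assume $E^*\ne\nul$, so that $F\ne\nul$. By
Lemma~\ref{lem:basic}~(ii), every inner request $\p{S,*,E}$ with
$E\sset E^\circ$ is the request of a cluster attached to~$F$. If $\Ci$ has no
reflexive cluster, all these requests have the form $\p{S,\I,\{\tau\}}$, and
we simply put together the replies given by Lemma~\ref{lem:reply} for
$\tau\in E^*$.

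Assume then that $\Ci$ contains the reflexive singleton. If it contains
proper clusters, put $E^+=E^*$. If it does not, each inner request involves a
single type, hence it suffices to find a steady function on $E^+=\{\tau\}$
for each $\tau\in E^*$ separately. In both cases, $\p{S,\R,E^+}$ is an inner
request, and $E^+$ is covered by the idle requests $\p{S,*,E}$ with
$E\sset E^+$. List the latter in an infinite periodic sequence
$\p{S,*_j,E_j}$, $j\in\omega$.

A reflexive cluster with types~$E^+$ attached to~$F$ has $s'$-pattern
$\p{\R,s'(E^+),s'(F)}$, where $s'(E^+)\sset s'(F)$. Since $s'\preceq_{k'}s$,
there is a $Q$-model $H_0$ with a reflexive root cluster~$B$ such that
$s(B)=s'(E^+)$ and $s(H_0)=s'(F)$. Complete it to a proxy $\p{H_0,G_0}$. For
$\tau\in E^+$, choose $b_\tau\in B$ with $s(b_\tau)=s'(\tau)$, and let
$f(\tau)$ combine the $Q$-valuation of~$b_\tau$ with the $P$-valuation
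of~$\tau$. Let $D_j$ be the cluster of reflexivity~$*_j$ with one point for
each valuation in~$f(E_j)$, let $B_j$ be its reduct to~$Q$, and put
\[G_{j+1}=G_j^{D_j},\qquad H_{j+1}=H_j^{B_j}.\]
Apply Lemma~\ref{lem:basic}~(ii) to a closed set supporting~$s$. By induction
on~$j$, the points of~$B$ remain stable in~$H_j$, and each point of~$B_j$ has
the same $s$-label as the points of~$B$ with the same valuation. In
particular, $s(H_j)=s'(F)$.

We claim that every $\p{H_j,G_j}$ is a proxy. If this holds for~$j$, let
$r_j(\tau)$, $\tau\in E_j$, be the $t$-label of $f(\tau)$ in~$D_j$. Then
$r_j$ is a reply to $\p{S,*_j,E_j}$: (R1) holds by
Lemma~\ref{lem:proxy}~(ii), and $D_j$ witnesses~(R2). The request is idle,
hence $t(G_{j+1})=S$. Also $\bd_\Sigma(G_{j+1})=\bd_\Sigma(H_{j+1})$ by
Lemma~\ref{lem:basic}~(i), which proves the claim.

Now we use the definability of~$t$. Let $\Pi$ be a closed set supporting~$t$.
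The sets $\bd_\Pi(G_j)$ decrease, hence they are constant for $j\ge j_0$. Let
$j_1$ exceed $j_0$ by a full period. All points of~$D_j$, $j_0\le j<j_1$, are
then $\Pi$-stable in~$G_{j_1}$. For $\tau\in E^+$, put $r^*(\tau)=r_j(\tau)$
for some such~$j$ with $\tau\in E_j$.

Consider an inner request $\p{S,*,E'}$ with $E'\sset E^+$. Condition~(R1) for
the restriction of~$r^*$ is inherited from the~$r_j$, since all these
functions take values in~$S$. Attach to~$G_{j_1}$ the cluster of
reflexivity~$*$ with valuations~$f(E')$. By Lemma~\ref{lem:basic}~(ii), its
point $f(\tau)$ has $t$-label $r^*(\tau)$, hence this cluster witnesses~(R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We describe two steps that enlarge the domain~$U$ of a good partial
labelling~$t'$. For $w\notin U$, let
\[\p{T,S}=\p{\tp(w\up\cap U),t'(w\up\cap U)}\]
be the \emph{position} of~$w$, and $\lh T+\lh S$ its \emph{rank}. Both
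components can only shrink when we move up from~$w$, and can only grow when
$t'$ is extended.

\smallskip\noindent\emph{Step A.}
For each position that occurs, fix a function $r^*\colon E^*\to S$ by
Lemma~\ref{lem:steady}, applied to the model $w\up\cap U$ for some $w$ in
this position. Add to the domain every $w\notin U$ such that all $v\ge w$
outside~$U$ have the same position as~$w$, and have types in the
corresponding set~$E^*$. Give $w$ the label $r^*(\tp(w))$.

The new domain is upward closed. A newly labelled cluster is inner, as
$E^*\ne\nul$ implies $T\ne\nul$, and the set of labels strictly above it
is~$S$. Since $r^*$ is steady, the labelling remains good.

\smallskip\noindent\emph{Step B.}
For $w\notin U$ in position $\p{T,S}$, put $N(w)=\tp(w\up\bez U)$. We add $w$
to the domain in the following two cases:
\begin{itemize}
\item $N(w)=\nul$. We associate with $w$ the request $\p{S,\I,\{\tp(w)\}}$.
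\item $\tp(w)\in N(w)$, and every $v\in w\up\bez U$ has the same position
as~$w$ and satisfies $N(v)=N(w)$. We associate with $w$ the request
$\p{S,\R,N(w)}$.
\end{itemize}
If $w$ is added, then so are all $v\ge w$ outside~$U$, and they are
associated with the same request. Every maximal cluster of the complement
of~$U$ is added, and is associated with its own request. Thus, all requests
that occur have replies by Lemma~\ref{lem:reply}. For each of them fix a
reply~$r$, \emph{choosing one with a value outside~$S$ whenever possible},
and give $w$ the label $r(\tp(w))$.

Maximal clusters of the complement of~$U$ are labelled by replies to their
requests. Any other newly labelled cluster is inner, and if it is associated
with $\p{S,\R,E}$, the set of labels strictly above it is $S\cup r(E)$. By
Lemma~\ref{lem:reflsteady}, the labelling remains good.

\smallskip
If $d$ bounds the depths of $t'$ and~$\Theta$, then positions and the sets
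$N(w)$ are described by formulas of depth $d+1$. Hence either step produces a
definable labelling of depth at most $d+2$. Let a \emph{round} consist of
Step~A followed by Step~B. Since ranks are at most
$2^{\lh\Theta}+\lh\Lambda$, the following claim implies that the labelling is
total after $2^{\lh\Theta}+\lh\Lambda+1$ rounds, which proves the theorem.

\smallskip\noindent\textbf{Claim.}
\emph{If all unlabelled points have rank at least~$m$ before a round, then
all unlabelled points have rank at least $m+1$ after it.}

\smallskip
Assume for contradiction that $w$ is unlabelled after the round, and has rank
at most~$m$. Then it has rank~$m$, and the same position $\p{T,S}$,
throughout the round. Any $v\ge w$ that was unlabelled before the round had
rank at least~$m$, hence it also has position $\p{T,S}$ for as long as it is
unlabelled.

Let $C$ be a maximal cluster among the points $v\ge w$ left unlabelled by
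Step~A. Step~B labels $C$ but not~$w$, hence $C\sset w\up$. As the position
of~$w$ has not changed, $\tp(C)\sset T$, and the labels given to~$C$ are
in~$S$. The model $F=C\up\bez C$ has types~$T$ and labels~$S$, and in
particular, $C$ is inner. Points of~$C$ see exactly the types from~$T$, so
they satisfy $\Box\theta\in\Theta$ iff $\theta\in\bd_\Theta(F)$. Since their
types occur in~$F$, we get $\tp(C)\sset E^\circ$. By the choice of replies in
Step~B, the request of~$C$ is idle, and therefore $\tp(C)\sset E^*$.

Now, a point $v\in C\cup C\up$ that was unlabelled before the round either
belongs to~$C$, or was labelled in Step~A. In both cases, it had position
$\p{T,S}$, and its type is in~$E^*$. But then Step~A labels~$C$, a
contradiction.
\end{proof}

\begin{Cor}\label{cor:ext}
Let $t$ be any $Q$-labelling with values in~$\Lambda$. Every partial
$Q'$-labelling $t'\preceq_kt$ extends to a total $Q'$-labelling
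${}\preceq_kt$, whose depth is bounded by a computable function of $\lh{Q'}$,
$\lh\Lambda$, and the depth of~$t'$.
\end{Cor}
\begin{proof}
Take $P=\Sigma=\nul$ and $\alpha$ constant. Then $s$ has a constant value
$\p{a,\{K\}}$, where $K$ consists of all sets~$t(G)$. Let $s'$ be the
$Q'$-labelling with the same constant value. We have $s'\preceq_{k'}s$, as
any frame can be endowed with a constant $Q$-valuation. Moreover,
$t'\preceq_kt$ implies $t'(F_w)\in K$, hence $t'$ lies over~$s'$, and
Theorem~\ref{thm:lift} applies.
\end{proof}

\section{Linear restrictions}\label{sec:lin}

Let $\sigma$ be a restricted unifier of a formula~$\fii$ under the
restriction~\eqref{eq:blocks}, and let $Z$ be the set of variables in its
values. Put $\At_i=V_0\cup P_1\cup\dots\cup P_i\cup V_i$, and let $\Xi$
consist of $\At_n$ and all subformulas of~$\fii$. We associate with~$\sigma$
a sequence of $(Z\cup P_{\le i})$-labellings $t_i$ with values in sets
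$\Lambda_i$, for $i=n,\dots,0$. Each label $\lambda\in\Lambda_i$ will
determine a set $\at(\lambda)\sset\At_i$, in such a way that
\[\at(t_i(w))=\{a\in\At_i:w\vDash\sigma(a)\}.\]
We start with $\Lambda_n=\pw(\Xi)$, $\at(\lambda)=\lambda\cap\At_n$, and
\[t_n(w)=\{\psi\in\Xi:w\vDash\sigma(\psi)\}.\]
Given $t_i$ with $i>0$, we let $t_{i-1}$ be its projection for the following
data: $Q=Z\cup P_{\le i-1}$, $P=P_i$, $\alpha(\lambda)=\at(\lambda)\cap
\At_{i-1}$, $\nu(\lambda)$ is the valuation given by $\at(\lambda)\cap P_i$,
and $\Sigma$ is the set of subformulas of $\sigma(a)$, $a\in\At_{i-1}$. This
is where the restriction is used: it ensures that $\Sigma$ consists of
$Q$-formulas. Accordingly,
\[\Lambda_{i-1}=\pw(\At_{i-1})\times\pw(\pw(\pw(\Lambda_i))),\]
with $\at$ being the first component. Finally, we put $k_n=1$ and
$k_{i-1}=k_i\lh{\Lambda_i}2^{\lh{P_i}}$. The sets $\Lambda_i$ and the
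numbers~$k_i$ are computable from $\fii$ and the restriction, without any
knowledge of~$\sigma$.

\begin{Lem}\label{lem:read}
Let $Z'$ be a finite set of variables. For $i\le n$, let
$t'_i\preceq_{k_i}t_i$ be a $(Z'\cup P_{\le i})$-labelling, lying over
$t'_{i-1}$ if $i>0$. For $x\in V_i$, let $\sigma'(x)$ be a
$(Z'\cup P_{\le i})$-formula defining the condition $x\in\at(t'_i(w))$. Then
$\sigma'$ is a restricted unifier of~$\fii$.
\end{Lem}
\begin{proof}
We show by induction on $\psi\in\Xi$ that $w\vDash\sigma'(\psi)$ iff
$\psi\in t'_n(w)$. By~\eqref{eq:over}, we have
$t'_n(w)\cap\At_i=\at(t'_i(w))$, and this set gives the true valuation
of~$P_i$. This settles the atoms. Since $t'_n\preceq_1t_n$, each point has
the same $t'_n$-label, and sees the same set of $t'_n$-labels, as some point
does under~$t_n$. Thus, the labels respect Boolean connectives, and
$\Box\psi\in t'_n(w)$ iff $\psi\in t'_n(v)$ for all $v>w$, which gives the
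induction steps.

Every value of~$t_n$, hence of~$t'_n$, contains~$\fii$. Therefore
$\vdash_L\sigma'(\fii)$ by the finite model property.
\end{proof}

\subsection{Decidability}\label{sec:dec}

\begin{Thm}\label{thm:dec}
Let $L$ be a freely branching logic. Given a rule and a linear restriction,
we can compute a number~$N$ with the following property: if the rule has a
counterexample, it has one whose values involve at most $N$ variables and
have depth at most~$N$.

Consequently, admissibility and unifiability under linear restrictions are
decidable in~$L$.
\end{Thm}

For unifiability, it is enough to apply Corollary~\ref{cor:ext} and
Theorem~\ref{thm:lift} to labellings with empty domain. For admissibility, we
must also keep the conclusions unprovable. This takes two more lemmas.

\begin{Lem}\label{lem:concl}
It suffices to prove Theorem~\ref{thm:dec} for rules whose conclusions are
variables from~$V_0$.
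\end{Lem}
\begin{proof}
Given $\Gamma/\Delta$, add to~$V_0$ a new variable $\tilde a$ for each
$a\in P\cup V$, and a new variable~$y_\delta$ for each $\delta\in\Delta$. Let
$\tilde\delta$ be $\delta$ with each $a$ replaced by~$\tilde a$. The new rule
has conclusions~$y_\delta$, and its premises are $\Gamma$ together with
\[\boxdot\bigwedge_{p\in P}(p\leftrightarrow\tilde p)\to
\bigwedge_{x\in V}(x\leftrightarrow\tilde x),\qquad
y_\delta\leftrightarrow\tilde\delta\quad(\delta\in\Delta).\]
A counterexample $\sigma$ to $\Gamma/\Delta$ extends to a counterexample to
the new rule: we let $\sigma(\tilde a)$ be $\sigma(a)$ with the parameters
renamed to fresh variables, and $\sigma(y_\delta)=\sigma(\tilde\delta)$.

Conversely, let $\sigma$ be a counterexample to the new rule, and let $\eta$
be the operation of replacing each parameter~$p$ with~$\sigma(\tilde p)$. It
preserves provability, and it fixes the parameter-free
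formulas~$\sigma(\tilde a)$. The first new premise thus gives
$\vdash_L\eta(\sigma(x))\leftrightarrow\sigma(\tilde x)$, whence
$\vdash_L\eta(\sigma(\delta))\leftrightarrow\sigma(y_\delta)$. It follows
that $\nvdash_L\sigma(\delta)$, so $\sigma$ is a counterexample
to~$\Gamma/\Delta$.
\end{proof}

\begin{Lem}\label{lem:base}
Let $t$ be a $Z$-labelling with values in~$\Lambda$, and $k\ge1$. There is a
set $Z'$ of at most $k\lh\Lambda2^{\lh\Lambda}$ variables, and a partial
$Z'$-labelling $t'\preceq_kt$ of depth at most~$2$ that takes every value
taken by~$t$.
\end{Lem}
\begin{proof}
For each set $A$ of the form $t(G)$ with $G$ rooted, fix such a model~$G_A$
of least size, and let $D_A$ be its root cluster. Let $C_A$ be a copy of a
subcluster of~$D_A$ that has $\min\{m_t(D_A,\lambda),k\}$ points with each
label~$\lambda$; the copies keep their labels. Put $C_A$ below~$C_{A'}$
whenever $A'=t((G_A)_v)$ for some $v\notin D_A$. This implies
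$\lh{G_{A'}}<\lh{G_A}$, hence the transitive closure is a frame~$W$ whose
clusters are the~$C_A$. By induction on~$\lh{G_A}$, the set of labels
strictly above~$C_A$ is $t(G_A\bez D_A)$. Thus, $C_A$ has the same pattern
as~$D_A$, and in particular, $W$ is an $L$-frame.

Let $Z'=\{z_u:u\in W\}$. Let $\chi$ say that exactly one $z_u$ is true, and
that if $z_u$ is true, then $\Diamond z_v$ holds precisely for $v>u$. The
domain of~$t'$ is defined by~$\boxdot\chi$, and a point satisfying~$z_u$
receives the label of~$u$. All values of~$t$ are taken in the model based
on~$W$ where $z_u$ holds only in~$u$.

On the domain of~$t'$, the mapping that sends points satisfying $z_u$ to~$u$
is a p-morphism into~$W$. Let $C$ be a cluster mapped into~$C_A$. If no point
strictly above~$C$ is mapped into~$C_A$, then $C$ is mapped onto~$C_A$ and
has the same pattern, so $D_A$ is a witness for~$C$ as required by
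Definition~\ref{def:lab}. Otherwise $C_A$ is reflexive, $C$ is inner, and the
set of labels strictly above~$C$ is~$A$. A witness is then given by
Lemma~\ref{lem:repeat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $\sigma$ be a counterexample to $\Gamma/\Delta$, where $\Delta\sset V_0$,
and let $t_0,\dots,t_n$ be the labellings associated with $\sigma$ as a
unifier of $\fii=\bigwedge\Gamma$. Lemma~\ref{lem:base} and
Corollary~\ref{cor:ext} give a $Z'$-labelling $t'_0\preceq_{k_0}t_0$ that
takes all values of~$t_0$. For $i=1,\dots,n$, Theorem~\ref{thm:lift} applied
to the empty partial labelling gives $t'_i\preceq_{k_i}t_i$ lying
over~$t'_{i-1}$. By Lemma~\ref{lem:read}, we obtain a restricted
unifier~$\sigma'$ of~$\Gamma$.

If $y\in\Delta$, then $\nvdash_L\sigma(y)$, hence $t_0$ takes a
value~$\lambda$ such that $y\notin\at(\lambda)$. So does~$t'_0$, and
therefore $\nvdash_L\sigma'(y)$. Thus, $\sigma'$ is a counterexample. The
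size of~$Z'$ and the depths of the~$t'_i$ are bounded by numbers computed
from $\lh P$, the~$\lh{\Lambda_i}$, and~$k_0$, which gives~$N$.

Up to equivalence and renaming of variables, there is a finite computable
list of substitutions that obey the restriction and the bound~$N$. Since $L$
is decidable, we can test each of them.
\end{proof}

\begin{Cor}\label{cor:pi2}
Admissibility of $\Pi_2$-rules is decidable in all freely branching logics,
in particular in $\lgc{K4}$ and~$\lgc{S4}$.\qed
\end{Cor}

\subsection{Unification type}\label{sec:type}

To obtain general unifiers, we let new variables propose the labels, and we
follow the proposal for as long as it is correct.

\begin{Thm}\label{thm:fin}
In $\lgc{GL}$ and $\lgc{S4Grz}$, we can compute a finite complete set of
restricted unifiers for any formula and linear restriction.
\end{Thm}
\begin{proof}
We code labels by valuations of a set~$Z'$ of variables. For $\Lambda_n$, we
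use one variable for each atom and each boxed formula in~$\Xi$; the membership
of other formulas is determined by the Boolean connectives. For
$\p{X,\KK}\in\Lambda_i$, $i<n$, we use one variable for each $a\in\At_i$,
expressing $a\in X$, and one for each $K\sset\pw(\Lambda_{i+1})$, expressing
$K\notin\KK$. Let $c_i(w)\in\Lambda_i$ be the label coded in a point~$w$.

Let $\sigma$ be a restricted unifier of~$\fii$, with labellings
$t_0,\dots,t_n$. Define $U_i$ as the set of points~$w$ such that for all
$v\ge w$ and $j\le i$,
\begin{itemize}
\item[(a)] the $c_j$-pattern of $\{v\}$ is the $t_j$-pattern of some cluster,
\item[(b)] if $j>0$, then \eqref{eq:over} holds in~$v$ for $c_j$ and~$c_{j-1}$
in place of $t'$ and~$s'$.
\end{itemize}
We claim that $U_i$ is defined by a $(Z'\cup P_{\le i})$-formula of depth at
most~$3$. Condition~(b) has depth~$1$, and so does (a) in~$\lgc{GL}$. In
$\lgc{S4Grz}$, write $\lambda=c_j(v)$ and $A=c_j(F_v)$. The pattern of $v$ is
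$\p{\R,\{\lambda\},A\bez\{\lambda\}}$ if $v$ is a maximal point
labelled~$\lambda$, and $\p{\R,\{\lambda\},A}$ otherwise. By
Lemma~\ref{lem:repeat}, if the former is a $t_j$-pattern, so is the latter.
Hence (a) holds for all $v\ge w$ iff all $v\ge w$ satisfy the following
condition of depth~$2$: the triple $\p{\R,\{\lambda\},A}$ is a $t_j$-pattern,
and so is $\p{\R,\{\lambda\},A\bez\{\lambda\}}$ in case $c_j(F_{v'})=A$ for
all $v'\ge v$ labelled~$\lambda$. This proves the claim.

All clusters are singletons, so multiplicities play no role. Thus, the
restriction of $c_i$ to~$U_i$ is a partial labelling ${}\preceq_{k_i}t_i$.
For $i>0$ we have $U_i\sset U_{i-1}$, hence it lies over any labelling that
agrees with $c_{i-1}$ on~$U_{i-1}$. By Corollary~\ref{cor:ext} and
Theorem~\ref{thm:lift}, these partial labellings successively extend to
$t'_0,\dots,t'_n$ as in Lemma~\ref{lem:read}. We obtain a restricted
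unifier~$\sigma'$ in variables~$Z'$, whose depth is bounded by a computable
number~$N$ independent of~$\sigma$.

Let $\upsilon$ replace each variable in~$Z'$ with a formula defining the
corresponding bit of the code of~$t_i(w)$. Given a $(Z\cup P)$-model~$F$, let
$\upsilon(F)$ be the $(Z'\cup P)$-model in which each $z\in Z'$ is evaluated
as~$\upsilon(z)$. Then $c_i$ in $\upsilon(F)$ coincides with $t_i$ in~$F$.
Since $t_i$ lies over~$t_{i-1}$, all points of $\upsilon(F)$ belong to
every~$U_i$, hence also $t'_i$ in $\upsilon(F)$ coincides with $t_i$ in~$F$.
Thus, $F\vDash\upsilon(\sigma'(x))\leftrightarrow\sigma(x)$, and $\sigma$ is
an instance of~$\sigma'$.

The restricted unifiers in variables~$Z'$ of depth at most~$N$ therefore form
a complete set, and we can list them up to equivalence.
\end{proof}

With proper clusters, the situation changes. The formula below is modelled on
the counterexample to uniform interpolation for~$\lgc{S4}$ in~\cite{gz}.

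\begin{Thm}\label{thm:null}
Let $L$ be a freely branching logic such that $\Ci$ contains proper clusters,
e.g., $\lgc{K4}$ or~$\lgc{S4}$. Under the restriction $P(x)=\nul$, the formula
\[\boxdot\bigl(p\to\Diamond(p\land x)\land\Diamond(p\land\neg x)\bigr)
\to\neg p\]
is unifiable, but it has no minimal complete set of restricted unifiers.
\end{Thm}
\begin{proof}
A parameter-free formula~$\xi$, substituted for~$x$, is a unifier iff its
truth value is constant on each cluster of each model. Indeed, if $\xi$ is
not constant on~$C$, we refute the formula by making $p$ true exactly on~$C$.
Conversely, if the formula fails in~$w$, then $\xi$ takes both values in any
maximal cluster that meets $\{v\ge w:v\vDash p\}$. In particular, $\top$ is a
unifier.

Let $\xi$ be a unifier with $b$ boxed subformulas, and put $m=2b+2$. There is
no chain $w_0<\dots<w_m$ along which the value of~$\xi$ alternates. Otherwise
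some $w_j,w_{j+1},w_{j+2}$ agree on all boxed subformulas of~$\xi$, so that
$w_{j+1}$ and~$w_{j+2}$ are stable in~$w_j\up$. By
Lemma~\ref{lem:basic}~(ii), $\xi$ is then not constant on a two-point cluster
with their valuations attached to~$w_j\up$. It follows that no instance
of~$\xi$ alternates along such a chain either.

Let $\xi'=\xi\oplus\boxdot z_0\oplus\dots\oplus\boxdot z_m$, where $\oplus$
is exclusive disjunction, and the $z_j$ are fresh variables. Then $\xi'$ is a
unifier, and $\xi$ is its instance. On the other hand, take a chain
$w_0<\dots<w_m$ of points from distinct clusters. Making each $z_j$ true
either on $\{v:v\ge w_j\}$ or nowhere, we can give $\xi'$ any sequence of
values along the chain. Thus, $\xi'$ is not an instance of~$\xi$. We conclude
that there is no maximally general restricted unifier, whereas every member
of a minimal complete set would be one.
\end{proof}

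\subsection{Intuitionistic logic}\label{sec:ipc}

Let $\fii^\sharp$ denote the G\"odel translation of an intuitionistic formula,
which puts $\boxdot$ in front of all atoms and implications. If
$\vdash_\IPC\fii$, then $\vdash_{\lgc{K4}}\fii^\sharp$. For a
substitution~$\sigma$, put $\sigma^\sharp(x)=\sigma(x)^\sharp$. Then
$\sigma^\sharp(\fii^\sharp)$ is equivalent to $\sigma(\fii)^\sharp$
in~$\lgc{K4}$. Thus, if $\sigma$ is a restricted $\IPC$-unifier of~$\fii$,
then $\sigma^\sharp$ is a restricted unifier of~$\fii^\sharp$ in every
extension of~$\lgc{K4}$.

Finite intuitionistic models are the \emph{persistent} $\lgc{S4Grz}$-models,
in which all atoms define upward closed sets. For every modal
formula~$\theta$, we can compute an intuitionistic formula~$\theta^\flat$ in
the same atoms that is equivalent to $\Box\theta$ in persistent models. To
see this, show by induction that $\theta$ is equivalent to a Boolean
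combination of intuitionistic formulas, and observe that a box in front of a
conjunctive normal form yields a conjunction of intuitionistic implications.
Put $\varrho^\flat(x)=\varrho(x)^\flat$ for a modal substitution~$\varrho$.
In persistent models, $\varrho^\flat(\fii)$ is equivalent to
$\varrho(\fii^\sharp)$. Thus, if $\varrho$ is a restricted
$\lgc{S4Grz}$-unifier of~$\fii^\sharp$, then $\varrho^\flat$ is a restricted
$\IPC$-unifier of~$\fii$.

\begin{Thm}\label{thm:ipc}
In $\IPC$, we can compute a finite complete set of restricted unifiers for
any formula and linear restriction. Admissibility and unifiability under
linear restrictions are decidable.
\end{Thm}
\begin{proof}
Let $\mathcal U$ be the complete set for $\fii^\sharp$ in $\lgc{S4Grz}$
constructed in the proof of Theorem~\ref{thm:fin}. We claim that
$\{\varrho^\flat:\varrho\in\mathcal U\}$ is complete for~$\fii$.

Let $\sigma$ be a restricted unifier of~$\fii$. The proof of
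Theorem~\ref{thm:fin} gives $\varrho\in\mathcal U$ and~$\upsilon$ such that
$\upsilon(\varrho(x))$ is equivalent to~$\sigma^\sharp(x)$. Each formula
$\upsilon(z)$ defines the truth of $\sigma^\sharp(a)$ for an atom~$a$, or the
truth of a boxed formula, or a condition of the form ``$K\ne K(F_u)$ for all
$u\ge w$''. In a persistent model~$F$, all of these define upward closed
sets. Hence $\upsilon(z)$ is equivalent to $\upsilon^\flat(z)$ in~$F$, and
$\upsilon(F)$ is persistent. It follows that
\[F,w\vDash\upsilon^\flat(\varrho^\flat(x))\iff
\upsilon(F),w\vDash\Box\varrho(x)\iff F,w\vDash\Box\sigma^\sharp(x)\iff
F,w\vDash\sigma(x).\]
By the finite model property, $\sigma$ is an instance of~$\varrho^\flat$.

Finally, $\Gamma/\Delta$ is admissible iff each member of a complete set
for $\bigwedge\Gamma$ unifies some formula from~$\Delta$.
\end{proof}

\subsection{Positive theories}\label{sec:pos}

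Baader and Schulz~\cite{bs} proved that for a nontrivial equational theory,
decidability of unification with linear constant restrictions implies
decidability of general unification, and that the same holds for
computability of finite complete sets of unifiers. Together with
Lemma~\ref{lem:pos}, this gives:

\begin{Cor}\label{cor:pos}
Let $L$ be $\IPC$ or a freely branching logic. Then the variety of
$L$-algebras has a decidable positive theory and decidable general
unification. In particular, this holds for Heyting algebras, interior
algebras ($\lgc{S4}$), and Magari algebras ($\lgc{GL}$).

For $\IPC$, $\lgc{GL}$, and $\lgc{S4Grz}$, general unification problems have
computable finite complete sets of unifiers.\qed
\end{Cor}

In the finitary cases, we can also decide rules whose premise and conclusion
are arbitrary positive formulas.

\begin{Cor}\label{cor:impl}
If $L$ is $\IPC$, $\lgc{GL}$, or $\lgc{S4Grz}$, it is decidable whether
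$\mathrm{Fr}_L\vDash\forall\vec x\,(\Phi(\vec x)\to\Psi(\vec x))$ for given
positive formulas $\Phi$ and~$\Psi$.
\end{Cor}
\begin{proof}
By Lemma~\ref{lem:pos}, the set of solutions of a positive formula
in~$\mathrm{Fr}_L$ is closed under parameter-free substitutions. By Theorems
\ref{thm:fin} and~\ref{thm:ipc}, we can compute finitely many solutions
$\vec a_1(\vec z),\dots,\vec a_m(\vec z)$ of~$\Phi$ of which all other
solutions are instances. (Parameters in the instantiating substitution can be
replaced with~$\bot$.) It remains to decide the positive sentences
$\forall\vec z\,\Psi(\vec a_j(\vec z))$.
\end{proof}

\section{Nonlinear restrictions}\label{sec:nonlin}

Suppose that $x$ may only contain parameters~$\vec p$, and $y$ only a disjoint
copy~$\vec q$. We can then require the values of $x$ and~$y$ to be the same
formula, applied to $\vec p$ and~$\vec q$ respectively. This lets us relate
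its values at different arguments, and thereby state recursive conditions.

\begin{Thm}\label{thm:nonlin}
Let $L$ be $\IPC$, or a freely branching logic with $\Ci\ne\nul$.
\begin{enumerate}
\item Unifiability under arbitrary restrictions is undecidable in~$L$, even
with a fixed number of parameters and only two distinct sets~$P(x)$.
\item There is a formula with a restriction that has no finite complete set
of restricted unifiers in~$L$.
\end{enumerate}
\end{Thm}

We will write intuitionistic formulas throughout; in modal logics, they stand
for their translations. In view of the mapping $\sigma\mapsto\sigma^\sharp$,
it suffices to construct unifiers in~$\IPC$, and to prove limitations of
unifiers in the modal case (for $\IPC$, use $\lgc{S4Grz}$).

We represent numbers by a variant of the Rieger--Nishimura formulas. Fix
parameters $\vec b=\p{b_0,b_1,b_2}$, and put
\[a_0=b_0,\qquad a_1=b_1,\qquad a_2=b_0\lor b_2,\qquad
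a_{j+3}=a_{j+2}\to a_j\lor a_{j+1}.\]
The \emph{numeral} $\num n$ is the triple $\p{a_n,a_{n+1},a_{n+2}}$. For a
triple of formulas $u=\p{u_0,u_1,u_2}$, we define its successor and its
\emph{overflow} formula by
\[u^+=\p{u_1,u_2,u_2\to u_0\lor u_1},\qquad\ov(u)=u_0\land u_1\land u_2.\]
Thus, $\num n^+=\num{n+1}$, and $\ov(u)$ implies $\ov(u^+)$. For tuples of
equal length, $u\equiv v$ is the conjunction of the componentwise
equivalences. If $\vec u$ is a tuple of triples, we put
$\ov(\vec u)=\bigvee_i\ov(u^i)$.

\begin{Lem}\label{lem:num}
$\IPC$ proves
\begin{enumerate}
\item $a_i\to a_j$ for $j\ge i+2$,
\item $(\num m\equiv\num n)\to\ov(\num m)$ for $m\ne n$,
\item $(a_{n+5}\to a_n)\to\ov(\num{n+5})$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Both $a_i\to a_{i+2}$ and $a_i\to a_{i+3}$ follow from the definition.

(ii): Let $l=\min\{m,n\}$ and $d=\lh{m-n}$. From $\num m\equiv\num n$ we
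derive $a_j\leftrightarrow a_{j+d}$ for all $j\ge l$. By~(i), all $a_j$ with
$j\ge l$ are then equivalent. In particular $a_{l+2}\to a_l$, which
gives~$a_{l+3}$, hence all of them.

(iii): The assumption and~(i) give $a_{n+2}\to a_n$, hence~$a_{n+3}$, hence
$a_j$ for all $j\ge n+5$.
\end{proof}

Let $R_N$ be the frame with points $w_0,\dots,w_N$, where for $i\ne j$, we
have $w_i<w_j$ iff $j\le i-2$. We choose the reflexivity of its points so as
to get an $L$-frame. For $j\le2$, make $b_j$ true in~$w_i$ iff $i<j$ or
$i=j+1$. Then for all~$j$,
\begin{equation}\label{eq:ladder}
w_i\vDash a_j\iff i<j\text{ or }i=j+1.
\end{equation}
This follows by induction, since $a_{j+2}$ is true and $a_j,a_{j+1}$ are
false in~$w_i$ exactly when $i=j+3$. Consequently, if $m\ne n$ are at most
$N-2$, both $\num m\equiv\num n$ and $\ov(\num n)$ are false in~$w_N$.

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}]
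(i): We use deterministic machines with four registers, initially zero. A
transition from state~$q$ to state~$q'$ may be guarded by a test that two
given registers are equal, or that they are unequal, and it may increment one
register. These machines simulate two-counter machines~\cite{minsky}, each
counter being the difference of two registers. Hence the set of machines that
halt in a state~$q_{\mathrm{acc}}$ is recursively inseparable from the set of
those that halt in another state~$q_{\mathrm{rej}}$.

Let $\vec u$ and~$\vec v$ each consist of four triples of new parameters. For
every state~$q$, take a variable $x_q$ restricted to $\vec b,\vec u$, and a
variable $y_q$ restricted to $\vec b,\vec v$. Consider the formulas
\begin{gather}
\vec u\equiv\vec v\to(x_q\leftrightarrow y_q),\label{eq:m1}\\
\vec u\equiv\p{\num0,\num0,\num0,\num0}\to x_{q_0},\qquad
x_{q_{\mathrm{rej}}}\to\ov(\vec u),\label{eq:m2}\\
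x_q\land\vec v\equiv\vec u'\land\gamma\to y_{q'}\lor\delta,\label{eq:m3}
\end{gather}
where $q_0$ is the initial state, and \eqref{eq:m3} is included for each
transition. In it, $\vec u'$ is $\vec u$ with the incremented triple (if any)
replaced by its successor. If the transition tests registers $i,j$ for
equality, then $\gamma$ is $u^i\equiv u^j$, and otherwise $\gamma=\top$. If
it tests them for inequality, then $\delta$ is $u^i\equiv u^j$, and otherwise
$\delta=\bot$.

Assume that the machine accepts. Let $\xi_q(\vec u)$ be the disjunction of
$\ov(\vec u)$ and all formulas $\vec u\equiv\p{\num{n_1},\dots,\num{n_4}}$
such that the configuration $\p{q,\vec n}$ occurs in the run. Substitute
$\xi_q(\vec u)$ for~$x_q$, and $\xi_q(\vec v)$ for~$y_q$. This clearly
unifies \eqref{eq:m1} and~\eqref{eq:m2}. For~\eqref{eq:m3}, we go through the
disjuncts of~$\xi_q(\vec u)$. The disjunct $\ov(\vec u)$ gives $\ov(\vec v)$.
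If $\vec n$ passes the test, the next configuration occurs in the run. If it
fails an equality test, $\gamma$ gives $\ov(\vec u)$ by
Lemma~\ref{lem:num}~(ii). If it fails an inequality test, we
obtain~$\delta$. Thus, the formulas have a restricted unifier.

Assume that the machine rejects, and that $\sigma$ is a restricted unifier.
Let $N$ exceed all register values in the run by at least~$2$. In~$R_N$, fix
a valuation of the variables, and evaluate $\vec u$ and~$\vec v$ as the
numerals of tuples $\vec n$ and~$\vec m$. By the restriction, the truth value
that $\sigma$ gives to~$x_q$ in~$w_N$ depends only on~$\vec n$, and that
of~$y_q$ only on~$\vec m$. By~\eqref{eq:m1}, both are given by the same
predicate~$X_q$. The first formula in~\eqref{eq:m2} and the
formulas~\eqref{eq:m3} imply by induction that $X_q(\vec n)$ holds for each
configuration $\p{q,\vec n}$ of the run. For the last configuration, this
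contradicts the second formula in~\eqref{eq:m2}.

A decision procedure for unifiability would therefore separate the two sets
of machines.

\smallskip
(ii): This time, let $\vec u=\p{u^1,u^2}$ and $\vec v=\p{v^1,v^2}$ be pairs of
triples. We restrict $x$ to $\vec b,\vec u$, the variable $y$ to
$\vec b,\vec v$, and a third variable $z$ to~$\vec b$. Let $\fii$ be the
conjunction of
\begin{gather}
\vec u\equiv\vec v\to(x\leftrightarrow y),\qquad
\vec u\equiv\p{\num0,\num0}\to x,\label{eq:f1}\\
x\land(u^1_0\to z)\land\vec v\equiv\p{(u^1)^+,(u^2)^{++}}\to y,\label{eq:f2}\\
x\land y\land u^2\equiv v^2\to
u^1\equiv v^1\lor\ov(\vec u)\lor\ov(\vec v).\label{eq:f3}
\end{gather}
For $M\in\omega$, let $\sigma_M$ substitute $a_M$, $\xi(\vec u)$,
$\xi(\vec v)$ for $z$, $x$, $y$, where
\[\xi(\vec u)=\ov(\vec u)\lor\bigvee_{n\le M+5}\vec u\equiv\p{\num n,\num{2n}}.\]
This is a restricted unifier of~$\fii$. Here, Lemma~\ref{lem:num}~(iii)
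handles the disjunct $n=M+5$ in~\eqref{eq:f2}, and Lemma~\ref{lem:num}~(ii)
gives~\eqref{eq:f3}. By Lemma~\ref{lem:num}~(i), $\sigma_M$ also unifies
\[\chi_m=\bigwedge_{n<2m}(a_n\to z)\]
whenever $M>2m$. It thus suffices to find for every restricted
unifier~$\sigma$ of~$\fii$ a number~$m$ such that no instance of~$\sigma$
unifies~$\chi_m$. This will follow if we show that for $N=4m+4$, the formula
$\sigma(\chi_m)$ is false in the point $w_N$ of~$R_N$ under every valuation
of the variables.

Let $\Theta$ be the set of subformulas of $\boxdot\sigma(x)$, and choose $m$
such that $m-3>4^{2^{\lh\Theta}}$. Assume for contradiction that
$w_N\vDash\sigma(\chi_m)$ under some valuation of the variables, which we now
keep fixed. Define a predicate $X(n,n')$ as in part~(i). By \eqref{eq:f1}
and~\eqref{eq:f2}, we have $X(n,2n)$ for all $n\le2m$.

Evaluate $\vec u$ as $\p{\num n,\num{2n'}}$, where $m\le n,n'\le2m-4$.
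By~\eqref{eq:ladder}, all components of~$u^2$ are true in the points $w_i$
with $i<2m$, and all components of~$u^1$ are false in the remaining points.
Hence the $\Theta$-types of the~$w_i$ with $i<2m$ depend only on~$n$. The
$\Theta$-types of the remaining points depend only on~$n'$ and on the two
sets of $\Theta$-types realized in $\{w_i:i<2m-1\}$ and $\{w_i:i<2m\}$. By
the choice of~$m$, two distinct numbers $n_1,n_2$ in the given range yield
the same pair of sets. Then $X(n_1,2n_1)$ implies $X(n_2,2n_1)$, which
contradicts~\eqref{eq:f3}.
\end{proof}

Combining Theorems \ref{thm:fin}, \ref{thm:ipc}, and~\ref{thm:nonlin}, we
obtain a positive answer to both questions of~\cite{rta}.

\begin{Cor}\label{cor:rta}
In the equational theory of Heyting algebras, unification with linear constant
restrictions is decidable and always has finite complete sets of solutions,
while unification with arbitrary constant restrictions has neither property.
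The same holds for Magari algebras and for $\lgc{S4Grz}$-algebras.\qed
\end{Cor}

\section{Conclusion}\label{sec:conclusion}

We have seen that the decidability of admissibility with parameters in
intuitionistic logic and the basic transitive modal logics survives any
number of alternations between variables and parameters, and that it is lost
as soon as two variables have access to incomparable sets of parameters.
Finite complete sets of unifiers are more fragile: they persist in $\IPC$,
$\lgc{GL}$, and $\lgc{S4Grz}$, but a single restriction destroys them in
$\lgc{K4}$ and~$\lgc{S4}$.

Our bounds are not elementary, since each block of parameters increases the
number of labels by several exponentials. We have proved no lower bound beyond
those that already hold for a single block~\cite{jer2}.

\begin{Prob}
Is the positive theory of Heyting algebras decidable in elementary time?
\end{Prob}

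The models built in Lemma~\ref{lem:proxy} are large disjoint unions, so
attaching a root to them requires unbounded branching. For this reason, our
method does not cover all the cluster-extensible logics of~\cite{jer1}.

\begin{Prob}
Is unification under linear restrictions decidable in every
cluster-extensible logic, in particular in $\lgc{K4.3}$ and~$\lgc{S4.3}$?
\end{Prob}

\end{document}
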